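\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CW}{{\mathcal{W}}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

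\title[A short proof of Jacquet's local converse conjecture]{Kirillov models and a short proof of Jacquet's local converse conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 22E50}
\keywords{Kirillov model, Rankin--Selberg convolution, gamma factors, local converse theorem}

\begin{document}

\begin{abstract}
This article gives a short proof that an irreducible generic representation of $\GL_l$ over a non-archimedean local field is determined by its central character and its gamma factors twisted by $\GL_m$ for $m\le [l/2]$. Given two supercuspidal representations, we use their Kirillov models to attach to each line in $F^l$ a linear isomorphism between them. The theorem is then reduced to the fact that two subspaces of dimension greater than $l/2$ have a line in common. The argument is independent of the parity of $l$ and of the characteristic of the field.
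\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field and $\psi$ a nontrivial additive character of $F$. To irreducible generic representations $\pi$ of $\GL_l(F)$ and $\tau$ of $\GL_m(F)$, Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} attached a gamma factor $\gamma(s,\pi\times\tau,\psi)$. The local converse problem asks how large $m$ must be allowed to be for these factors to determine $\pi$. Henniart \cite{Hen} showed that $m\le l-1$ suffices. For $l\ge 3$, Chen \cite{Chen} and Cogdell and Piatetski-Shapiro \cite{CPS} lowered the bound to $l-2$. Jacquet conjectured the bound $[l/2]$. His conjecture was settled independently by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}, and a third proof was given by Yan and Zhang \cite{YZ}.

The goal of this article is to give a simpler proof. The essential case is the following.

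\begin{theorem}\label{theorem: main}
Let $F$ be a non-archimedean local field of any characteristic. Suppose that $\pi_1,\pi_2$ are irreducible supercuspidal representations of $\GL_l(F)$ with equal central characters, and that
$$\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$$
whenever $\tau$ is an irreducible generic representation of $\GL_m(F)$ and $1\le m\le [l/2]$. Then $\pi_1\cong\pi_2$.
\end{theorem}

\begin{corollary}[Jacquet's local converse conjecture]\label{corollary: generic}
Theorem \ref{theorem: main} remains true with ``supercuspidal'' replaced by ``generic''.
\end{corollary}

The local converse theorem of Yan and Zhang \cite[Theorem 4.1]{YZ} is stated in characteristic different from $2$, in terms of gamma factors twisted by pairs $(\tau_1,\tau_2)$. Its hypothesis contains ours, so it follows from Theorem \ref{theorem: main}; see Remark \ref{remark: pairs}.

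We now describe the proof. Let $V_i$ be the space of $\pi_i$ and $\lambda_i$ a nonzero Whittaker functional on it. The two representations have the same Kirillov model. Consequently each line $\xi$ in the space $F^l$ of row vectors gives a linear isomorphism $T_\xi:V_1\to V_2$, and
$$\pi_2(g)T_{\xi g}=T_\xi\pi_1(g),\qquad g\in\GL_l(F).$$
Let $L$ be the span of the last $[l/2]+1$ standard basis vectors. We show that
\begin{enumerate}
\item $\lambda_2\circ T_\xi=\lambda_1$ for all lines $\xi\subset L$;
\item there are nonzero vectors $v_i\in V_i$ such that $T_\xi v_1=v_2$ for all lines $\xi\subset L$.
\end{enumerate}
Since $2\dim L>l$, for each $g$ there is a line $\xi$ such that both $\xi$ and $\xi g$ lie in $L$. Then
$$\lambda_2(\pi_2(g)v_2)=\lambda_2(\pi_2(g)T_{\xi g}v_1)=\lambda_2(T_\xi\pi_1(g)v_1)=\lambda_1(\pi_1(g)v_1),$$
so $\pi_1$ and $\pi_2$ share a nonzero Whittaker function.

The closest earlier work is that of Nien \cite{Nien} over finite fields and of Jiang, Nien and Stevens \cite{JNS} over local fields. Statement (1) is a reformulation of \cite[Proposition 3.1]{Chen}, whose short proof we include. The intersection argument is a geometric form of Nien's decomposition of $\GL_l$ \cite[Proposition 3.8]{Nien} and of the last step of \cite[\S3.2]{JNS}. In \cite{JNS}, the counterpart of (2) is obtained under the assumption that a \emph{special pair} of Whittaker functions exists. Such pairs were constructed in many cases in \cite{JNS,ALSX} using the theory of types. The new point of this article is that (2) always follows from (1), for a simple reason: for fixed $v$ there are only finitely many vectors $T_\xi v$, and by (1) those with $\xi\subset L$ have the same image in a suitable twisted Jacquet module. A single averaging makes them equal.

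For comparison, we recall what the three earlier proofs require. Chai \cite{Chai} uses symmetry properties of Howe vectors and a kernel formula for Bessel functions, and deduces the case of even $l$ from that of odd $l$. Yan and Zhang \cite{YZ} use a new family of zeta integrals, the uniqueness of Bessel models, and a double induction on expansions of partial Bessel functions, together with a Weil representation when $l$ is even. The most elementary of the three is that of Jacquet and Liu \cite{JL}, which treats generic representations directly. It also starts from Chen's proposition. It then handles the remaining double cosets one at a time, each by a further functional equation followed by a long sequence of Fourier inversions along root subgroups \cite[\S4]{JL}. Here Lemma \ref{lemma: Jacquet module} and Proposition \ref{proposition: vector} replace that whole induction. Beyond the basic properties of Jacquet modules, our proof of Theorem \ref{theorem: main} quotes three classical results, all of which are also used in \cite{JL}: the theory of Whittaker and Kirillov models, the functional equation defining the gamma factors, and a completeness lemma of Jacquet and Shalika.

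The article is arranged as follows. In \S\ref{section: preparation} we state these three results and prove a lemma on twisted Jacquet modules. In \S\ref{section: proof} we prove Theorem \ref{theorem: main}, by way of a statement that applies to twists up to any given rank (Theorem \ref{theorem: general}). The standard deduction of Corollary \ref{corollary: generic} is given in Appendix \ref{appendix}.

\section{Whittaker functions and gamma factors}\label{section: preparation}

\subsection{Notation}
All representations are smooth and complex. The case $l=1$ being trivial, we assume $l\ge2$. Let $N_m\subset\GL_m(F)$ be the group of upper triangular unipotent matrices, with the character $\psi(u)=\psi(\sum_i u_{i,i+1})$. Write $G=\GL_l(F)$, $N=N_l$ and $K=\GL_l(\CO)$, where $\CO$ is the ring of integers of $F$, and let $Z$ be the center of $G$.

The group $G$ acts on the right on the space $F^l$ of row vectors, whose standard basis is $e_1,\dots,e_l$. A \emph{line} is a one-dimensional subspace of $F^l$. The mirabolic subgroup $P$ is the stabilizer of $e_l$. Thus $ZP$ is the stabilizer of the line $Fe_l$, and $G=ZPK$.

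\subsection{Kirillov models}
A Whittaker functional on a representation $(\pi,V)$ of $G$ is a linear form $\lambda$ with $\lambda\circ\pi(u)=\psi(u)\lambda$ for $u\in N$. If $\pi$ is irreducible and $\lambda\neq0$, the functions $W_v(g)=\lambda(\pi(g)v)$, $v\in V$, form the Whittaker model $\CW(\pi,\psi)$.

\begin{theorem}[Gelfand--Kazhdan \cite{GK}; see also {\cite[\S5]{BZ}}]\label{theorem: GK}
Let $(\pi,V)$ be an irreducible supercuspidal representation of $G$. Its space of Whittaker functionals is one-dimensional. The map $v\mapsto W_v|_P$ is an isomorphism of $\pi|_P$ onto the compactly induced representation $\ind_N^P\psi$.
\end{theorem}

Since $G=ZPK$ and $W_v$ has finitely many right translates under $K$, it follows that $W_v$ is compactly supported modulo $ZN$.

\subsection{Local functional equations}
Let $\pi$ and $\tau$ be irreducible generic representations of $G$ and $\GL_m(F)$, with $1\le m<l$, and let $j,k\ge0$ satisfy $j+k=l-m-1$. For $W\in\CW(\pi,\psi)$ and $W'\in\CW(\tau,\psi^{-1})$, put
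\begin{align*}
\Psi(s,W,W';j)&=\int_{N_m\bs\GL_m(F)}\int_{\Mat_{j\times m}(F)}W\begin{pmatrix} a&0&0\\ x&I_j&0\\ 0&0&I_{k+1}\end{pmatrix} W'(a)|\det a|^{s-\frac{l-m}{2}}\,dx\,da,\\
\Psi^\vee(s,W,W';j)&=\int_{N_m\bs\GL_m(F)}\int_{\Mat_{m\times k}(F)}W\begin{pmatrix} 0&I_{j+1}&0\\ 0&0&I_k\\ a&0&y\end{pmatrix} W'(a)|\det a|^{s-\frac{l-m}{2}+j}\,dy\,da.
\end{align*}

\begin{theorem}[{\cite[Theorem 2.7]{JPSS}}]\label{theorem: JPSS}
The integral $\Psi$ converges in a right half plane and $\Psi^\vee$ in a left half plane. Both continue meromorphically, and for every $j$,
\begin{equation}\label{eq: FE}
\Psi^\vee(s,W,W';j)=\omega_\tau(-1)^{l-1}\gamma(s,\pi\times\tau,\psi)\Psi(s,W,W';j),
\end{equation}
where $\omega_\tau$ is the central character of $\tau$.
\end{theorem}

In \cite{JPSS} the left side of \eqref{eq: FE} is written $\Psi(1-s,\rho(\diag(I_m,J_{l-m}))\wt W,\wt W';k)$. Here $\rho$ is right translation, $J_n$ is the antidiagonal permutation matrix of size $n$, $\wt W(g)=W(J_l\,{}^tg^{-1})$, and $\wt W'$ is defined likewise. If $h,x$ are the variables in that integral, the substitution $a=J_m{}^th^{-1}$, $y=-a\,{}^txJ_k$ turns it into $\Psi^\vee(s,W,W';j)$.

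\begin{remark}\label{remark: pairs}
The hypothesis of \cite[Theorem 4.1]{YZ} is that $\pi_1$ and $\pi_2$ have the same factors $\Gamma(\mathbf s,\pi_i\times(\tau_1,\tau_2),\psi;0)$ for generic $\tau_1,\tau_2$ on $\GL_m(F),\GL_n(F)$ with $0\le m,n\le[l/2]$. For $n=0$, this factor is by definition the quotient of $\Psi^\vee(s,W,W';0)$ by $\Psi(s,W,W';0)$ at $s=s_1+\frac{l-m-1}{2}$. It therefore equals
$$\omega_{\tau_1}(-1)^{l-1}\gamma\left(s_1+\tfrac{l-m-1}{2},\pi_i\times\tau_1,\psi\right).$$
So the part $n=0$ of that hypothesis is exactly the hypothesis of Theorem \ref{theorem: main}.
\end{remark}

\subsection{A lemma of Jacquet and Shalika}
\begin{proposition}[{\cite[\S3.2]{JS}}; in this form, {\cite[\S3.1]{JNS}}]\label{proposition: JS}
Let $f$ be a smooth function on $\GL_m(F)$, compactly supported modulo $N_m$, with $f(ua)=\psi(u)f(a)$ for $u\in N_m$. If
$$\int_{N_m\bs\GL_m(F)}f(a)W'(a)\,da=0$$
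for every irreducible generic $\tau$ and every $W'\in\CW(\tau,\psi^{-1})$, then $f=0$.
\end{proposition}

\subsection{Twisted Jacquet modules}
Let $U$ be a closed subgroup of $N$, $\chi$ a smooth character of $U$, and $(\pi,V)$ a representation of $U$. Write $V(U,\chi)$ for the span of the vectors $\pi(u)v-\chi(u)v$. A linear form on $V$ is called $(U,\chi)$-equivariant if it vanishes on $V(U,\chi)$. For a compact open subgroup $C\subset U$, the projection onto the $(C,\chi)$-eigenspace is
$$E_{C,\chi}v=\frac1{\vol(C)}\int_C\chi^{-1}(u)\pi(u)v\,du,$$
the integral being a finite sum. Since $U$ is an increasing union of compact open subgroups, we have the usual criterion \cite[2.33]{BZ}:
\begin{equation}\label{eq: criterion}
v\in V(U,\chi)\iff E_{C,\chi}v=0\ \text{ for all sufficiently large }C.
\end{equation}

For $0\le r\le l-1$, set
$$L_r=Fe_{l-r}+\dots+Fe_l,\qquad U_r=\{u\in N: u\text{ fixes }L_r\text{ pointwise}\},$$
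$$H_r=\{\diag(I_{l-r},a):a\in\GL_r(F)\}.$$
Note that $\dim L_r=r+1$ and $U_0=N$. Explicitly, $U_r$ consists of the matrices
$$u=\bpm u'&X\\ 0&I_r\epm,\qquad u'\in N_{l-r},\quad\text{the last row of $X$ is zero},$$
and for these $\psi(u)=\psi(u')$. Hence $H_r$ normalizes $U_r$ and preserves $\psi|_{U_r}$. It also stabilizes $L_r$.

The next lemma belongs to the theory of derivatives of \cite{GK,BZ}, and we prove it by the usual method of that theory.

\begin{lemma}\label{lemma: Jacquet module}
Let $(\pi,V)$ be an irreducible supercuspidal representation of $G$, and let $0\le r\le l-1$. If $v\in V$ and $W_v$ vanishes on $H_r$, then $v\in V(U_r,\psi)$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ the assertion is the uniqueness of the Whittaker functional. Let $r\ge1$. Then $U_{r-1}=U_r\rtimes R$, where $R\cong F^r$ is the group of matrices
$$u(x)=\bpm I_{l-r-1}&0&0\\ 0&1&x\\ 0&0&I_r\epm,\qquad x\in F^r.$$
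The group $R$ acts on $V/V(U_r,\psi)$. Suppose that the image $\bar v$ of $v$ in this quotient is nonzero.

Exhaust $R$ by compact open subgroups $R_1\subset R_2\subset\cdots$. For a character $\chi_i$ of $R_i$, the projection $E_{R_i,\chi_i}$ is the sum of the $E_{R_{i+1},\chi_{i+1}}$ over the extensions $\chi_{i+1}$ of $\chi_i$. Choosing extensions successively, we obtain a character $\chi$ of $R$ with $E_{R_i,\chi}\bar v\ne0$ for all $i$. By \eqref{eq: criterion}, there is a linear form $\mu$ on $V$, both $(U_r,\psi)$-equivariant and $(R,\chi)$-equivariant, with $\mu(v)\ne0$.

Write $\chi(u(x))=\psi(xy)$ for a column vector $y$. If $y=0$, then $\mu$ is invariant under the unipotent radical of the standard parabolic subgroup of type $(l-r,r)$. This is impossible because $\pi$ is supercuspidal. So we can choose $h=\diag(I_{l-r},a)\in H_r$ with $ay={}^t(1,0,\dots,0)$. Since $h^{-1}u(x)h=u(xa)$, the form $\mu'=\mu\circ\pi(h)^{-1}$ is $(U_{r-1},\psi)$-equivariant. The Whittaker function of $\pi(h)v$ vanishes on $H_{r-1}$, because $H_{r-1}h\subset H_r$. By induction $\pi(h)v\in V(U_{r-1},\psi)$. Thus $\mu(v)=\mu'(\pi(h)v)=0$, a contradiction.
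\end{proof}

\section{Proof of the local converse theorem}\label{section: proof}

Throughout this section, $(\pi_1,V_1)$ and $(\pi_2,V_2)$ are irreducible supercuspidal representations of $G$ with equal central characters, and $\lambda_1,\lambda_2$ are fixed nonzero Whittaker functionals on them. We say that condition $\CC(r)$ holds if $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for all irreducible generic representations $\tau$ of $\GL_m(F)$ with $1\le m\le r$.

\begin{theorem}\label{theorem: general}
Let $0\le r\le l-1$ and assume $\CC(r)$. Then there are $W_i\in\CW(\pi_i,\psi)$, $i=1,2$, with $W_i(I_l)=1$, such that
$$W_1(g)=W_2(g)\quad\text{for all $g\in G$ with }L_rg\cap L_r\ne0.$$
\end{theorem}

\begin{proof}[Theorem \ref{theorem: general} implies Theorem \ref{theorem: main}]
Take $r=[l/2]$. Then $2\dim L_r>l$, so $L_rg\cap L_r\neq0$ for every $g$. The irreducible spaces $\CW(\pi_1,\psi)$ and $\CW(\pi_2,\psi)$ thus share a nonzero function. Hence they are equal, and $\pi_1\cong\pi_2$.
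\end{proof}

\subsection{The operators attached to lines}
By Theorem \ref{theorem: GK}, there is a unique linear isomorphism $T:V_1\to V_2$ such that
$$W_{Tv}|_P=W_v|_P,\qquad v\in V_1.$$
It satisfies $\lambda_2\circ T=\lambda_1$. It commutes with $P$, and also with $Z$ because the central characters agree. For a line $\xi=Fe_lg$, the operator
$$T_\xi=\pi_2(g)^{-1}T\pi_1(g)$$
therefore depends only on $\xi$. We have $T_{Fe_l}=T$, and
\begin{equation}\label{eq: equivariance}
\pi_2(g)T_{\xi g}=T_\xi\pi_1(g)\quad\text{for all lines $\xi$ and all }g\in G.
\end{equation}

\begin{lemma}\label{lemma: finite}
For each $v\in V_1$, the set of vectors $T_\xi v$, as $\xi$ runs over all lines, is finite.
\end{lemma}
\begin{proof}
Since $G=ZPK$, each of these vectors has the form $\pi_2(k)^{-1}T\pi_1(k)v$ with $k\in K$. By smoothness, all $K$-orbits in $V_1$ and $V_2$ are finite.
\end{proof}

\subsection{A result of Chen}
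The following is \cite[Proposition 3.1]{Chen} in our notation. Its proof is the only place in this section where the functional equation is used.

\begin{proposition}\label{proposition: functional}
Assume $\CC(r)$. Then $\lambda_2\circ T_\xi=\lambda_1$ for every line $\xi\subset L_r$.
\end{proposition}

\begin{proof}
If the identity holds for $\xi$, it holds for $\xi u$ with $u\in N$, since by \eqref{eq: equivariance}
$$\lambda_2T_{\xi u}=\lambda_2\pi_2(u)^{-1}T_\xi\pi_1(u)=\psi(u)^{-1}\lambda_1\pi_1(u)=\lambda_1.$$
Every line in $L_r$ has the form $Fe_{l-m}u$ with $0\le m\le r$ and $u\in N$. So we may assume $\xi=Fe_{l-m}$. For $m=0$ we have $T_\xi=T$, and the identity is known.

Let $1\le m\le r$ and $v\in V_1$, and put
$$w=\bpm 0&I_{l-m}\\ I_m&0\epm,\qquad f(a)=(W_{Tv}-W_v)\bigl(\diag(I_{l-m},a)w\bigr),\quad a\in\GL_m(F).$$
Then $f$ is smooth and $f(ua)=\psi(u)f(a)$ for $u\in N_m$. It is compactly supported modulo $N_m$, because $W_{Tv}-W_v$ is compactly supported modulo $ZN$ and $l-m\ge1$.

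Let $\tau$ be an irreducible generic representation of $\GL_m(F)$ and $W'\in\CW(\tau,\psi^{-1})$. For $j=l-m-1$, the integral $\Psi(s,W,W';j)$ involves only $W|_P$, so it is the same for $W=W_v$ and $W=W_{Tv}$. By \eqref{eq: FE} and $\CC(r)$, so is $\Psi^\vee(s,W,W';j)$. That is,
$$\int_{N_m\bs\GL_m(F)}f(a)W'(a)|\det a|^{s-1+\frac{l-m}{2}}\,da=0.$$
This integral is entire in $s$. Taking $s=1-\frac{l-m}{2}$ and applying Proposition \ref{proposition: JS}, we get $f=0$. In particular $f(I_m)=0$ for every $v$, which says that $\lambda_2\pi_2(w)T=\lambda_1\pi_1(w)$. Finally $e_{l-m}w=e_l$, so $\pi_2(w)T=T_\xi\pi_1(w)$ by \eqref{eq: equivariance}. Hence $\lambda_2T_\xi=\lambda_1$.
\end{proof}

\subsection{Construction of a common vector}
We now pass from functionals to vectors. The averaging below resembles the one that defines Howe vectors, as used in \cite{Chai,YZ}. It is taken in $U_r$ instead of $N$, so that it commutes with all the operators $T_\xi$, $\xi\subset L_r$.

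\begin{proposition}\label{proposition: vector}
Assume $\CC(r)$. Then there is $v_1\in V_1$ such that $\lambda_1(v_1)=1$ and $T_\xi v_1=Tv_1$ for every line $\xi\subset L_r$.
\end{proposition}

\begin{proof}
Choose $v\in V_1$ with $\lambda_1(v)=1$. If $\xi\subset L_r$ and $h\in H_r$, then $\xi h^{-1}\subset L_r$. So \eqref{eq: equivariance} and Proposition \ref{proposition: functional} give
$$W_{T_\xi v}(h)=\lambda_2\bigl(T_{\xi h^{-1}}\pi_1(h)v\bigr)=W_v(h).$$
This applies in particular to $\xi=Fe_l$. Hence the Whittaker function of $T_\xi v-Tv$ vanishes on $H_r$, and Lemma \ref{lemma: Jacquet module} shows that
$$T_\xi v-Tv\in V_2(U_r,\psi)\quad\text{for all }\xi\subset L_r.$$
By Lemma \ref{lemma: finite} there are only finitely many of these vectors. By \eqref{eq: criterion}, there is a compact open subgroup $C\subset U_r$ such that $E_{C,\psi}$ annihilates all of them.

Put $v_1=E_{C,\psi}v$. Then $\lambda_1(v_1)=\lambda_1(v)=1$. Each line $\xi\subset L_r$ is fixed by $U_r$, so by \eqref{eq: equivariance} the operator $T_\xi$ commutes with $U_r$, and hence with $E_{C,\psi}$. Therefore
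\[T_\xi v_1-Tv_1=E_{C,\psi}(T_\xi v-Tv)=0.\qedhere\]
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{theorem: general}]
Take $v_1$ as in Proposition \ref{proposition: vector}, and set $W_1=W_{v_1}$ and $W_2=W_{Tv_1}$. Both functions take the value $1$ at $I_l$. If $L_rg\cap L_r\ne0$, choose a line $\xi\subset L_r$ with $\xi g\subset L_r$. Using Proposition \ref{proposition: vector}, then \eqref{eq: equivariance}, then Proposition \ref{proposition: functional}, we obtain
\[W_2(g)=\lambda_2\bigl(\pi_2(g)T_{\xi g}v_1\bigr)=\lambda_2\bigl(T_\xi\pi_1(g)v_1\bigr)=\lambda_1\bigl(\pi_1(g)v_1\bigr)=W_1(g).\qedhere\]
\end{proof}

\begin{remark}
Under $\CC(r)$ with $r\le[l/2]$, Yan and Zhang \cite[Theorem 5.1]{YZ} expand the difference of two partial Bessel functions into terms supported on certain open unions of Bruhat cells. Theorem \ref{theorem: general} is a statement of the same kind. It records only a condition on the support of $W_1-W_2$, which is all that the converse theorem needs.
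\end{remark}

\appendix
\section{From supercuspidal to generic representations}\label{appendix}
For completeness we deduce Corollary \ref{corollary: generic} from Theorem \ref{theorem: main}. The argument is that of \cite[\S2.4]{JNS}, slightly condensed. Let $\pi$ be an irreducible generic representation of $G$, with supercuspidal support the multiset $\{\rho_1,\dots,\rho_t\}$. We use the following facts.
\begin{enumerate}
\item[(a)] $\pi$ is the unique irreducible generic subquotient of the representation parabolically induced from $\rho_1\otimes\dots\otimes\rho_t$ \cite[Theorem 9.7]{Zel}. In particular $\omega_\pi=\prod_i\omega_{\rho_i}$.
\item[(b)] $\gamma(s,\pi\times\tau,\psi)=\prod_i\gamma(s,\rho_i\times\tau,\psi)$ for every irreducible generic $\tau$ \cite[Theorem 3.1]{JPSS}.
\item[(c)] For irreducible supercuspidal $\rho$ and $\sigma$, with contragredients $\wt\rho$ and $\wt\sigma$, the factor $\gamma(s,\rho\times\wt\sigma,\psi)$ is $L(1-s,\wt\rho\times\sigma)/L(s,\rho\times\wt\sigma)$ times an entire function without zeros. The function $L(s,\rho\times\wt\sigma)$ has a simple pole at $s=0$ if $\rho\cong\sigma$, and is otherwise regular and nonzero there \cite[Theorem 2.7 and Proposition 8.1]{JPSS}.
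\end{enumerate}

\begin{proof}[Proof of Corollary \ref{corollary: generic}]
Let $n_\pi(\sigma)$ be the multiplicity of $\sigma$ in the supercuspidal support of $\pi$, and let $\nu=|\det|$. By (b) and (c),
$$\ord_{s=0}\,\gamma(s,\pi\times\wt\sigma,\psi)=n_\pi(\sigma)-n_\pi(\sigma\nu).$$
Summing this identity over $\sigma,\sigma\nu,\sigma\nu^2,\dots$ recovers $n_\pi(\sigma)$. Hence $n_{\pi_1}(\sigma)=n_{\pi_2}(\sigma)$ for every irreducible supercuspidal representation $\sigma$ of $\GL_m(F)$ with $m\le[l/2]$.

Remove these common members from the two supports. Any remaining member has rank greater than $l/2$. So either nothing remains, or there remains one representation $\sigma_i$ in the support of each $\pi_i$, both on the same group $\GL_d(F)$ with $d\le l$. In the second case we cancel the common factors in (a) and (b). This shows that $\sigma_1$ and $\sigma_2$ have the same central character and the same gamma factors for twists of rank at most $[d/2]$, so $\sigma_1\cong\sigma_2$ by Theorem \ref{theorem: main}. In both cases the supports coincide, and $\pi_1\cong\pi_2$ by (a).
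\end{proof}

\end{document}
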